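\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\makeatletter
\renewcommand{\endproof}{\qed\@endtheorem}
\makeatother
\newenvironment{namedproof}[1]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\T}{^{\mathsf T}}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}

\begin{document}

\title{Quadratic sequences of Simplex pivots on $0/1$-polytopes, and a superlinear lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quadratic sequences of Simplex pivots on $0/1$-polytopes}
\institute{}
\maketitle

\begin{abstract}
Sanit\`a recently proved that a linear program over a $0/1$-polytope in
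$\R^d$ can be solved from any feasible basis with $O(d^3)$ improving
basis exchanges, $O(d^2)$ of them nondegenerate. We lower these bounds
to $O(d^2)$ and $2d$ whenever the valid inequalities
$\zero\leq v\leq\one$ are among the constraints. For packing, covering
and fixed-cardinality problems, the inequalities $v\leq\one$ are not
needed.

We also show that the total cannot be made linear, although monotone
paths of linear length always exist: on some $0/1$-polytopes, every
pivot rule needs $\Omega(d^{3/2})$ pivots.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Simplex method~\cite{Dantzig} solves a linear program (LP) by moving
from one feasible basis to another. Each step, a \emph{Simplex pivot},
brings into the basis a variable of positive reduced cost. A
\emph{nondegenerate} pivot takes the current solution along an edge to a
better vertex, whereas a \emph{degenerate} one changes only the basis.
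The length of a shortest monotone path to an optimum is therefore a
lower bound on the number of pivots of any rule. How far above this
bound the best pivot sequence can lie is a basic question about
degeneracy.

The question is especially natural for $0/1$-LPs, whose feasible region
is a polytope with all vertices in $\{0,1\}^d$. These polytopes tend to
be highly degenerate, yet every vertex is joined to an optimum by a
monotone path with at most $d$ edges~\cite{Naddef,MatsuiTamura}. A
polynomial bound at the level of bases was found only recently.
Sanit\`a~\cite{Sanita} showed that $O(d^3)$ Simplex pivots, of which
$O(d^2)$ are nondegenerate, lead from any feasible basis to an optimal
one. Both counts exceed the bound for paths, and one would like to know
whether they can be made linear as well.

\subsection{Our results and comparison with the literature}

For $0/1$-LPs written with their variable bounds, the answer is yes for
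the nondegenerate pivots and no for the total. As in~\cite{Sanita}, a
$0/1$-LP may be given by any linear system that includes $v\geq\zero$.

\begin{theorem}\label{thm:main}
Let $\max\{c\T v:v\in\mathcal P\}$ be a $0/1$-LP with
$\mathcal P\subseteq\R^d$. Assume that at least one of the following
holds:
\begin{enumerate}[label=(\roman*)]
\item the system includes the inequalities $v\leq\one$;
\item the vertex set of $\mathcal P$ is an antichain, is down-closed, or
is up-closed in $\{0,1\}^d$.
\end{enumerate}
Then at most $\frac32d(d+1)$ Simplex pivots, at most $2d$ of them
nondegenerate, lead from any feasible basis to an optimal basis.

For an arbitrary $0/1$-LP in which $\nu$ of the inequalities $v_i\leq1$
are absent, the same holds with the bounds $\frac{\nu+3}{2}\,d(d+1)$ and
$(\nu+2)d$.
\end{theorem}

Condition (i) does not restrict the polytope, the objective or the
initial basis: the inequalities $v\leq\one$ can always be appended, with
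their slack variables basic, and~\cite{BKS} adopts this convention. It
does concern the formulation, since the new slacks may later leave the
basis. Under (ii) nothing is appended. This case includes the matching,
stable set, knapsack, set cover, matroid and traveling salesman
polytopes. The last statement of the theorem interpolates between our
bounds ($\nu=0$) and, up to constant factors, those of~\cite{Sanita}
($\nu=d$). The cube shows that the bound $2d$ is within a factor of two
of the truth.

\begin{theorem}\label{thm:lower}
For every $d\geq12$ there are a $0/1$-LP in $\R^d$, whose system
includes $\zero\leq v\leq\one$, and a feasible basis, from which every
sequence of Simplex pivots reaching an optimal vertex has length at
least $\bigl(\frac{2}{3\sqrt3}-o(1)\bigr)d^{3/2}$. This holds for all
objectives in a nonempty open set.
\end{theorem}

To our knowledge, no lower bound superlinear in $d$ and valid for all
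pivot rules was known for $0/1$-LPs. Del Pia and Xu~\cite{DX} show, for
relaxations of multilinear polytopes, that a prescribed basis can be
many exchanges away from an adjacent vertex, but their bound is linear
in the number of variables.

The upper bound uses three earlier tools. Kukharenko and
Sanit\`a~\cite{KS} leave a nonoptimal vertex with linearly many pivots,
with no control over the edge that is taken. Sanit\`a~\cite{Sanita},
following Fukuda and Terlaky~\cite{FT}, passes from an optimal vertex to
an optimal basis with linearly many pivots. Black, Kafer and
Sanit\`a~\cite{BKS} follow a prescribed shadow edge with linearly many
pivots, provided that the current basis is compatible with the shadow.
Compatibility can be lost once the edge is traversed, and for
$0/1$-LPs they restore it by exchanges that need not be improving.

Our contribution is a recursion in which compatibility is produced by
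Simplex pivots alone. The procedure of~\cite{Sanita} \emph{locks} a
variable at zero only if it vanishes at a target vertex, and it may wait
for linearly many edges before this happens. We lock a coordinate as
soon as it changes, even if it takes the wrong value, and we optimize
recursively over the resulting face. An optimal basis of that face is
compatible with the shadow defined by the locked coordinate. Since the
coordinate has only two values, one shadow edge then leads to the
optimum and corrects the wrong choice. On the level of edges, induction
over coordinate faces goes back to Naddef~\cite{Naddef}, and joining the
optima of nested faces by shadow edges is the idea of the ordered shadow
rule of Black, De Loera, Kafer and Sanit\`a~\cite{BDLKS}, for which they
bound the nondegenerate pivots.

For the lower bound, we build a polytope on which every monotone path
from the initial vertex passes through $\Theta(\sqrt d)$ levels. Along
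the way, $\Theta(d)$ auxiliary coordinates stay at zero. In the initial
basis each of them is held at zero from above, by an inequality that has
to be replaced at every level. It would be much cheaper to hold them by
their nonnegativity constraints alone, but Simplex pivots can achieve
this for only one coordinate per level.

Two questions are left open. Under (i), we do not close the gap between
$d^{3/2}$ and $d^2$. If (ii) fails and linearly many upper bounds are
absent and may not be appended, our upper bound is still cubic.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Bases and pivots.}
We follow the notation of~\cite{Sanita}. Write $[k]=\{1,\ldots,k\}$, and
let $e_j$ be the $j$-th unit vector. An LP in Standard Equality Form
(SEF) is
\begin{equation}\label{eq:LP}
 \max\{c\T x:x\in Q\},\qquad Q=\{x\in\R^n:Ax=b,\ x\geq\zero\},
\end{equation}
where $A\in\R^{m\times n}$ has rank $m$. We assume that $Q$ is nonempty
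and bounded. Let $B$ be a feasible basis, $N=[n]\setminus B$, and let
$x$ be the corresponding basic feasible solution (BFS). For $j\in N$,
the \emph{basic direction} $r^j$ is the vector of $\ker(A)$ with
$r^j_j=1$ and all other nonbasic entries zero. The \emph{reduced cost}
of $j$ is $\bar c_j=c\T r^j$, and we put $\bar c_i=0$ for $i\in B$. Then
\begin{equation}\label{eq:dec}
 y=\sum_{j\in N}y_jr^j\quad\text{and}\quad c\T y=\bar c\T y
 \qquad\text{for all }y\in\ker(A).
\end{equation}
The basis is \emph{optimal} if $\bar c\leq\zero$. A \emph{Simplex pivot}
chooses an entering index $f$ with $\bar c_f>0$, moves to
$x'=x+\theta r^f$ with $\theta\geq0$ as large as feasibility permits, and
chooses any leaving index $g\in B$ with $r^f_g<0$ and $x'_g=0$. It is
\emph{degenerate} if $\theta=0$. A direction $y\in\ker(A)$ is
\emph{improving} if $c\T y>0$. It is \emph{feasible} at $z\in Q$ if
$y_i\geq0$ for all $i$ with $z_i=0$. A path along edges of $Q$ is
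\emph{monotone} if each edge strictly increases the objective.

\paragraph{Locking.}
To \emph{lock} a set $J\subseteq N$ is to delete its columns. The
resulting \emph{restricted LP} has the form~\eqref{eq:LP}, and its
feasible region is the face $\{z\in Q:z_J=\zero\}$. Deleting nonbasic
columns affects neither the BFS nor the remaining basic directions.
Hence Simplex pivots of the restricted LP are Simplex pivots
of~\eqref{eq:LP}.

\paragraph{$0/1$-LPs.}
A \emph{$0/1$-LP} maximizes a linear function over a polytope
\[
 \mathcal P=\{v\in\R^d:Ev=\eta,\ Hv\leq h,\ v\geq\zero\}
\]
whose vertices lie in $\{0,1\}^d$. The rows of $E$, if any, are linearly
independent, and redundant inequalities are allowed. Bases and pivots
refer to the SEF in the variables $x=(v,h-Hv)$, for which $n-m\leq d$.

\paragraph{Pivoting at a single vertex.}
The next two lemmas are known and hold for every LP~\eqref{eq:LP}. We
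include their short proofs for completeness.

\begin{lemma}[{\cite[Theorem~1]{KS}}]\label{lem:escape}
From a feasible basis with a nonoptimal BFS $x$, at most $n-m-1$
degenerate Simplex pivots lead to a basis that admits a nondegenerate
Simplex pivot.
\end{lemma}
\begin{proof}
Let $y$ be an improving direction that is feasible at $x$.
By~\eqref{eq:dec}, some $f\in N\cap\supp(y)$ has $\bar c_f>0$. If $r^f$
is feasible at $x$, we are done. Otherwise, among the indices $g$ with
$x_g=0$ and $r^f_g<0$, choose one minimizing $\tau=y_g/(-r^f_g)\geq0$.
Let $f$ enter and $g$ leave, and replace $y$ by $y+\tau r^f$. The new $y$
is improving and feasible at $x$, and $y_g=0$. Thus $|N\cap\supp(y)|$
drops by one, and this number always lies between $1$ and $n-m$.
\end{proof}

\begin{lemma}[{\cite[Section~4]{Sanita}}]\label{lem:cleanup}
From a feasible basis with an optimal BFS $x$, at most $n-m$ degenerate
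Simplex pivots lead to an optimal basis.
\end{lemma}
\begin{proof}
We maintain a vector $w\geq\zero$ with $w\T x=0$ and $c\T y=-w\T y$ for
all $y\in\ker(A)$. Initially, $-w$ is the reduced cost vector of some
optimal basis, so $|\supp(w)|\leq n-m$.

Suppose that the current basis $B$ is not optimal. Among the indices $f$
with $\bar c_f>0$, choose one minimizing
$\tau=w_f/(w_f+\bar c_f)\in[0,1)$, and replace $w$ by
$(1-\tau)w-\tau\bar c$. This preserves the three properties of $w$ and
the set $B\cap\supp(w)$, and it makes $w_f=0$. Now
$0<\bar c_f=-\sum_{i\in B}w_ir^f_i$, so some $g\in B$ has $w_g>0$ and
$r^f_g<0$. As $w\T x=0$, we have $x_g=0$. Letting $f$ enter and $g$ leave
is a degenerate Simplex pivot that decreases $|B\cap\supp(w)|$ by one.
\end{proof}

\section{Unlocking a two-level variable}\label{sec:unlock}

Call an index $j\in[n]$ \emph{two-level} if $x_j$ takes at most one
nonzero value on the vertices of $Q$. We show that locking such an index
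is cheap to undo, once the restricted LP has been solved.

\begin{lemma}\label{lem:unlock}
Let $B$ be a feasible basis of~\eqref{eq:LP}, let $j\in N$ be two-level,
and suppose that $\bar c_i\leq0$ for all $i\neq j$. Then an optimal
vertex can be reached from $B$ by at most $n-m$ Simplex pivots, at most
one of which is nondegenerate.
\end{lemma}

The degenerate pivots in the first part of the proof are the shadow
pivots on face restrictions of~\cite[Theorem~4]{BKS}. That theorem
assumes a generic objective. We avoid this assumption by finishing with
Lemma~\ref{lem:escape}.

\begin{proof}
Let $x$ be the BFS of $B$ and let $t$ be an optimal vertex. We may assume
$c\T t>c\T x$. By~\eqref{eq:dec},
\begin{equation}\label{eq:gain}
 c\T z-c\T x\leq\bar c_jz_j\qquad\text{for all }z\in Q.
\end{equation}
So $t_j>0$, and every vertex $z$ that is better than $x$ has $z_j>0$,
hence $z_j=t_j$. Put
\[
 \lambda=(c\T t-c\T x)/t_j>0,\qquad \ell_\mu(z)=c\T z-\mu z_j
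 \quad(\mu\in\R).
\]
Then $\ell_\lambda(x)=\ell_\lambda(t)$. A vertex $z$ with $z_j=0$ has
$\ell_\lambda(z)\leq\ell_\lambda(x)$ by~\eqref{eq:gain}, and a vertex
with $z_j=t_j$ has $\ell_\lambda(z)\leq\ell_\lambda(t)$. Therefore $x$,
$t$ and their midpoint all maximize $\ell_\lambda$ over $Q$.

For the current basis at $x$, let $S=N\cap\supp(t)$. By~\eqref{eq:dec},
\begin{equation}\label{eq:tx}
 t-x=\sum_{i\in S}t_ir^i,
\end{equation}
and in particular $S\neq\varnothing$. We maintain a number $\mu$ with
\begin{equation}\label{eq:inv}
 \mu\geq\lambda\qquad\text{and}\qquad
 \ell_\mu(r^i)\leq0\quad\text{for all }i\in S.
\end{equation}
At the initial basis, $\mu=\bar c_j$ will do: $\mu\geq\lambda$
by~\eqref{eq:gain}, $\ell_\mu(r^j)=0$, and $\ell_\mu(r^i)=\bar c_i\leq0$
for the other $i\in S$.

Decrease $\mu$ as far as~\eqref{eq:inv} allows. Suppose that
$\mu>\lambda$ afterwards. Then some $f\in S$ has $\ell_\mu(r^f)=0$ and
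$r^f_j>0$. It follows that
\[
 \bar c_f=\mu r^f_j>0\qquad\text{and}\qquad
 \ell_\lambda(r^f)=(\mu-\lambda)r^f_j>0.
\]
Since $\frac12(x+t)$ maximizes $\ell_\lambda$, the direction $r^f$ is not
feasible there. So there is an index $g$, necessarily basic, with
$x_g=t_g=0$ and $r^f_g<0$. Let $f$ enter and $g$ leave. This degenerate
Simplex pivot replaces $S$ by $S\setminus\{f\}$. For $i$ in the new set,
the new basic direction is $r^i-(r^i_g/r^f_g)r^f$, so $\ell_\mu(r^f)=0$
implies that~\eqref{eq:inv} still holds. We repeat this step. As $S$
shrinks each time, we eventually have $\mu=\lambda$.

At that point, \eqref{eq:tx}, \eqref{eq:inv} and $\ell_\lambda(t-x)=0$
give $\ell_\lambda(r^i)=0$ for every $i\in S$. Lock $N\setminus S$. The
resulting face contains $t$, and by~\eqref{eq:dec} all its points $z$
satisfy $c\T z=c\T x+\lambda z_j$. The restricted LP has $|S|$ nonbasic
variables. By Lemma~\ref{lem:escape}, at most $|S|$ further pivots, only
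the last of them nondegenerate, reach a vertex $z$ of this face that is
better than $x$. Then $z_j=t_j$, and hence $c\T z=c\T t$. The total
number of pivots is at most the initial size of $S$, which is at most
$n-m$.
\end{proof}

\section{The quadratic bound}\label{sec:upper}

An edge of $Q$, traversed from $x$ to $x'$, is \emph{covered} by an index
$g$ if $g$ is two-level and $x_g>0=x'_g$. In a pivot along this edge, such
a $g$ is a valid leaving index. An edge that no index covers is
\emph{uncovered}. Theorem~\ref{thm:main} will follow from a statement
about arbitrary polytopes.

\begin{theorem}\label{thm:general}
Suppose that every monotone path in $Q$ consisting of uncovered edges has
at most $\nu$ edges, and let $\rho=n-m$. From any feasible basis,
Algorithm~\ref{alg:solve} reaches an optimal basis with at most
$(\nu+3)\rho(\rho+1)/2$ Simplex pivots, at most $(\nu+2)\rho$ of them
nondegenerate.
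\end{theorem}

\begin{algorithm}[t]
\caption{Lock, solve, unlock}\label{alg:solve}
\begin{algorithmic}[1]
\Require an LP of the form~\eqref{eq:LP} and a feasible basis
\While{the current vertex is not optimal}
\State use Lemma~\ref{lem:escape} to make a nondegenerate Simplex pivot
available\label{l:escape}
\If{its edge is uncovered}
\State perform the pivot with any valid leaving index\label{l:any}
\Else
\State perform the pivot with a leaving index $g$ that covers the
edge\label{l:cover}
\State lock $g$ and run the algorithm on the restricted LP\label{l:rec}
\State unlock $g$ and reach an optimal vertex by
Lemma~\ref{lem:unlock}\label{l:unlock}
\EndIf
\EndWhile
\State reach an optimal basis by Lemma~\ref{lem:cleanup}\label{l:clean}
\end{algorithmic}
\end{algorithm}

\begin{proof}
We use induction on $\rho$. For $\rho=0$ the only basis is optimal.

The restricted LP in line~\ref{l:rec} has $\rho-1$ nonbasic variables.
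Two-level indices remain two-level on a face, and $g$ covers no edge of
the face $x_g=0$. So an uncovered edge of the restricted LP is an
uncovered edge of $Q$, and the restricted LP satisfies the hypothesis
with the same $\nu$. By induction, line~\ref{l:rec} ends at a basis in
which $g$ is nonbasic and $\bar c_i\leq0$ for all $i\neq g$. Thus
Lemma~\ref{lem:unlock} applies in line~\ref{l:unlock}, and the loop ends
after that line.

The edges traversed in line~\ref{l:any} form a monotone path of uncovered
edges, so the loop has at most $\nu+1$ iterations. In each of them,
lines~\ref{l:escape}--\ref{l:cover} perform at most $\rho$ pivots, one of
which is nondegenerate. Lines~\ref{l:unlock} and~\ref{l:clean} are
executed at most once. Together they perform at most $2\rho$ pivots, at
most one of which is nondegenerate. Outside the single recursive call we
therefore have at most $(\nu+3)\rho$ pivots, at most $\nu+2$ of them
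nondegenerate. Adding the bounds for $\rho-1$ completes the induction.
\end{proof}

\begin{namedproof}{of Theorem~\ref{thm:main}}
We apply Theorem~\ref{thm:general} with $\rho\leq d$. Each original
variable is two-level, so an edge along which some coordinate drops from
$1$ to $0$ is covered. Hence an uncovered edge from $v$ to $v'$ satisfies
$v\leq v'$, and there is an $i$ with $v_i=0$ and $v'_i=1$. If the system
includes $v_i\leq1$, the slack of this inequality covers the edge. Along
a path of uncovered edges, then, no coordinate decreases, and each edge
raises a coordinate whose upper bound is absent. Such a path has at most
$\nu$ edges. This proves the last statement of the theorem, and case (i).

In case (ii) we show that there is no uncovered edge. For an antichain
this is immediate. Otherwise, take $v,v',i$ as above. It suffices to find
a facet-defining inequality whose slack is $0$ or $1$ at every vertex,
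$1$ at $v$ and $0$ at $v'$. Indeed, the system must contain an inequality
defining the same facet, and on $\mathcal P$ the two slacks agree up to a
positive factor.

If the vertex set is up-closed, let $I=\{j:\one-e_j\in\mathcal P\}$. Then
$\dim\mathcal P=|I|$ and $i\in I$. The inequality $v_i\leq1$ is tight at
$\one$ and at $\one-e_j$ for $j\in I\setminus\{i\}$, so it defines a facet
as required.

If the vertex set is down-closed, let $I=\{j:e_j\in\mathcal P\}$. Again
$\dim\mathcal P=|I|$ and $i\in I$. Choose a maximal set $K\subseteq I$
containing $i$ such that no vertex has two ones in $K$. The clique
inequality $\sum_{j\in K}v_j\leq1$ has the required slacks, and it defines
a facet by Padberg's argument~\cite{Padberg}: it is tight at $e_j$ for
$j\in K$, and for each $j\in I\setminus K$ it is tight at some vertex
$e_j+e_{j'}$ with $j'\in K$. These are $|I|$ affinely independent points.
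\end{namedproof}

Lemmas~\ref{lem:cleanup} and~\ref{lem:unlock} are guided by optimal
solutions of restricted LPs. Theorem~\ref{thm:main} is thus a statement
about the length of pivot sequences, and does not give a faster algorithm
for $0/1$-LPs.

\section{A superlinear lower bound}\label{sec:lower}

\paragraph{The system.}
Fix integers $k\geq2$ and $L\geq k$, and let $d=k+k^2+L$. We write a point
of $\R^d$ as $v=(a,z^0,\ldots,z^{k-1},u)$, with \emph{blocks}
$a,z^0,\ldots,z^{k-1}\in\R^k$ and with $u\in\R^L$. Let $\sigma(\cdot)$
denote the sum of the entries of a block. Let $\mathcal R$ be the polytope
defined by $\zero\leq v\leq\one$ and, for $0\leq q\leq k-1$ and
$i\in[L]$, by
\begin{align*}
 R_q:&\qquad \sigma(a)-\sigma(z^q)\leq q,\\
 U_{q,i}:&\qquad u_i\leq\varphi_q(v),\quad\text{where }
 \varphi_q(v)=q-\sigma(a)+\sum_{j\geq q}\sigma(z^j).
\end{align*}
We denote the inequality $u_i\geq0$ by $Z_i$. The polytope $\mathcal R$ is
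full-dimensional: all inequalities are strict if the entries of the $z^q$
equal $\frac12$ and all other entries are small and positive.

For $0\leq p\leq k$, a $0/1$-vector has \emph{level $p$} if
\[
 \sigma(a)=p,\qquad \sigma(z^q)=\max\{p-q,0\}\ \text{ for all }q,
 \qquad u=\zero.
\]
At such a vector,
\begin{equation}\label{eq:phi}
 \varphi_q=q-p\ \text{ if }q\geq p,\qquad
 \varphi_q=\binom{p-q}{2}\ \text{ if }q<p.
\end{equation}
So $\varphi_q=0$ for $q\in\{p-1,p\}$, and $\varphi_q\geq1$ otherwise. In
particular, the vector lies in $\mathcal R$.

From now on, let $v$ have level $p$ with $1\leq p\leq k-1$. The
inequalities tight at $v$ are one bound for each coordinate, $R_q$ for
$q\leq p$, and $U_{p-1,i},U_{p,i}$ for all $i$. For a direction
$y\in\R^d$, let $\alpha,\beta_0,\ldots,\beta_{k-1}$ be the sums of its
blocks, and put
\[
 \Phi=\sum_{q\geq p}\beta_q-\alpha,\qquad \Psi=\Phi+\beta_{p-1}.
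\]
These are the rates at which $\varphi_p$ and $\varphi_{p-1}$ change along
$y$. The cone of feasible directions of $\mathcal R$ at $v$ is given by the
sign conditions from the tight bounds, together with
\begin{equation}\label{eq:cone}
 \beta_q\geq\alpha\quad(q\leq p),\qquad
 y_{u_i}\leq\min\{\Phi,\Psi\}\quad(i\in[L]).
\end{equation}

\paragraph{The polytope and its edges.}
To \emph{raise} a block of $v$ is to change one of its zeros to one, and
to \emph{lower} it is to change one of its ones to zero. A \emph{move} at
$v$ is a vector $y$ such that $v+y$ arises in one of the following ways.
\begin{enumerate}[label=(M\arabic*)]
\item Swap a zero and a one within a block.
\item Raise $a$ and each of $z^0,\ldots,z^p$.
\item Raise a single block $z^q$.
\item Lower $a$ and each $z^q$ with $q\in M$, for some
$M\subseteq\{0,\ldots,p-1\}$.
\end{enumerate}
Moves (M3) with $q\geq p$ and moves (M4) with $p-1\notin M$ are called
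\emph{loose}. A loose move may in addition set $u$ to any vector of
$\{0,1\}^L$. All other moves keep $u=\zero$.

\begin{lemma}\label{lem:moves}
Every move $y$ at $v$ satisfies $v+y\in\mathcal R\cap\{0,1\}^d$, and the
moves generate the cone of feasible directions of $\mathcal R$ at $v$.
\end{lemma}
\begin{proof}
Moves (M1) and (M2) lead to vectors of level $p$ and $p+1$. Disregarding
$u$, the endpoint of a move (M3) or (M4) is a vector of level $p$ or
$p-1$, respectively, in which some blocks $z^q$ may have been raised.
Raising $z^q$ preserves feasibility and adds one to
$\varphi_0,\ldots,\varphi_q$. After a loose move, \eqref{eq:phi} therefore
gives $\varphi_j\geq1$ for all $j$, and every $u\in\{0,1\}^L$ is feasible.

Now let $y$ be a feasible direction. We first decompose its blocks. After
subtracting multiples of moves (M1), no block has entries of both signs.
Note that $\beta_q\geq0$ for $q\geq p$, because $z^q=\zero$ at $v$.

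Suppose that $\alpha\geq0$. While the block $a$ has a positive entry, so do
$z^0,\ldots,z^p$ by~\eqref{eq:cone}. Subtract a move (M2) on such entries,
with the largest weight that keeps them nonnegative, and repeat. These
moves have total weight $\alpha$. What remains is a nonnegative
combination of moves (M3), in which the loose ones have total weight
$\Phi$. As $\beta_{p-1}\geq0$, this equals $\min\{\Phi,\Psi\}$.

Suppose that $\alpha<0$. In the same way, subtract moves (M4) of total
weight $-\alpha$, each time taking for $M$ the set of those $q$ for which
$z^q$ still has a negative entry. By~\eqref{eq:cone} this removes all
negative entries, and what remains is again a nonnegative combination of
moves (M3). The loose moves have total weight
\[
 -\alpha+\min\{\beta_{p-1},0\}+\sum_{q\geq p}\beta_q=\min\{\Phi,\Psi\}.
\]

By~\eqref{eq:cone}, the $u$-part of $y$ is $\min\{\Phi,\Psi\}$ times a
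convex combination of vectors of $\{0,1\}^L$. In both cases, splitting
each loose move according to this combination gives exactly $y$.
\end{proof}

Our $0/1$-polytope is $\mathcal P=\conv(\mathcal R\cap\{0,1\}^d)$. We
describe it by the system of $\mathcal R$, together with one inequality for
each facet of $\mathcal P$ that no inequality of that system defines. By
Lemma~\ref{lem:moves}, $\mathcal P$ and $\mathcal R$ have the same
full-dimensional cone of feasible directions at $v$. This has two
consequences. First, none of the additional inequalities is tight at $v$.
Second, every edge of $\mathcal P$ at $v$ has the direction of a move $y$,
and it ends at $v+y$, because a $0/1$-point of $\mathcal P$ is a vertex.

\paragraph{The objective.}
Each variable of the SEF is the slack of one inequality. We may thus regard
$N$ as a set of $d$ linearly independent inequalities that are tight at the
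current vertex, and basic directions as vectors of $\R^d$. A pivot
\emph{drops} an inequality $f\in N$ and \emph{adds} another one. Its
direction $r$ spans the line of directions that keep $N\setminus\{f\}$
tight. Along $r$, the slack of $f$ increases and the slack of the added
inequality decreases.

Define $\hat c$ by
\[
 \hat c\T v=k^2\sigma(a)-\sum_{q=0}^{k-1}(q+1)\sigma(z^q),
\]
and note that $k^2>\sum_q(q+1)$. Let $c$ be any vector with
$c_{u_i}\geq0$ for all $i$ that is close to $\hat c$ in the following
sense: for each of the finitely many moves and basic directions $y$ with
$\hat c\T y\neq0$, the numbers $c\T y$ and $\hat c\T y$ have the same sign.
The set of these vectors $c$ contains $\hat c$ and has nonempty interior.

The direction $r$ of any Simplex pivot then satisfies $\hat c\T r\geq0$.
Moves (M2) are improving, and moves (M3) and (M4) are not. Consequently $v$
is not optimal, and a Simplex pivot at $v$ ends at level $p$ or $p+1$.

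\paragraph{Pivots within a level.}
At level $p$, a \emph{critical pair} is a pair $\{U_{p-1,i},Z_i\}$. The two
slacks in such a pair add up to $\varphi_{p-1}$, whatever $i$ is. By linear
independence, $N$ contains at most one critical pair.

\begin{lemma}\label{lem:directions}
Consider a Simplex pivot at level $p$ that drops $f\in N$, and let
$\alpha,\beta,\Phi,\Psi$ refer to its direction $r$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\Phi\leq0$.
\item If $\Psi>0$, then $R_{p-1}\in N\setminus\{f\}$.
\item If $N$ contains $R_{p-1}$ and no critical pair, then
$f\neq R_{p-1}$ and $\Psi\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The slack of $R_{p-1}$ changes at rate $\beta_{p-1}-\alpha$, so
$f\neq R_{p-1}$ whenever $\beta_{p-1}\leq\alpha$. In particular, the lemma
holds if $(\alpha,\beta)=\zero$. Assume that $(\alpha,\beta)\neq\zero$.

The inequalities in $N\setminus\{f\}$ impose the following system
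$\mathcal E$ on the block sums:
\begin{itemize}
\item $\alpha=0$, respectively $\beta_q=0$, if $N\setminus\{f\}$ contains a
bound for every coordinate of the block $a$, respectively $z^q$;
\item $\beta_q=\alpha$ if it contains $R_q$;
\item $\Phi=0$ if it contains $U_{p,i}$ and $Z_i$ for some $i$;
\item $\Psi=0$ if it contains a critical pair;
\item $\beta_{p-1}=0$ if it contains $U_{p-1,i}$ and $U_{p,i}$ for some $i$.
\end{itemize}
Conversely, every solution of $\mathcal E$ \emph{lifts} to a direction that
keeps $N\setminus\{f\}$ tight. Put each nonzero block sum on one coordinate
whose bound is not in $N\setminus\{f\}$. Give $u_i$ the value $0$, $\Phi$ or
$\Psi$ required by the inequalities of $N\setminus\{f\}$ that involve it, or
$0$ if there are none. Every lift is a multiple of $r$. Hence the solutions
of $\mathcal E$ form a line, and $r$ is the lift of its own block sums.

If both $\Phi=0$ and $\Psi=0$ occur in $\mathcal E$, replace the latter by
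$\beta_{p-1}=0$, which gives an equivalent system. Now at most one of the
two occurs, and we call it the \emph{long equation}. Call $q$ \emph{tied} if
$\mathcal E$ contains $\beta_q=0$ or $\beta_q=\alpha$. For tied $q$ we have
$\beta_q\in\{0,\alpha\}$, and $\beta_q=0$ if $q>p$.

\smallskip
\emph{Case 1: $\alpha\neq0$.} Scale $r$ by a positive factor so that
$|\alpha|=1$. Since $\mathcal E$ has no nonzero solution with $\alpha=0$, at
most one $q$ is untied, and its $\beta_q$ appears in the long equation. That
equation expresses it as $\alpha$ minus at most two terms from
$\{0,\alpha\}$. So $|\beta_q|\leq1$ for all $q$, and $\hat c\T r\geq0$ forces
$\alpha=1$. We claim that
\begin{equation}\label{eq:values}
 \beta_{p-1}\in\{0,1\}\qquad\text{and}\qquad\Phi\in\{-1,0\}.
\end{equation}
If there is no long equation, all indices are tied and $\Phi=\beta_p-1$. If
the long equation is $\Phi=0$, then $p-1$ is tied. If it is $\Psi=0$, then
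$\Phi=-\beta_{p-1}$, and either $p-1$ is tied, or $p$ is tied and
$\beta_{p-1}=1-\beta_p$. This proves~\eqref{eq:values}, and with it (a).

If $\Psi>0$, then $\beta_{p-1}=1$ by~\eqref{eq:values}. Also, $\Psi=0$ is not
in $\mathcal E$, so $p-1$ is tied, and it can only be tied by $R_{p-1}$. This
is (b). Finally, $\beta_{p-1}\leq\alpha$ gives $f\neq R_{p-1}$. So if
$R_{p-1}\in N$, then $\beta_{p-1}=1$ and $\Psi=\Phi+1\geq0$, which is (c).

\smallskip
\emph{Case 2: $\alpha=0$.} Now $\beta_q=0$ for all tied $q$. The remaining
$\beta_q$ are subject to at most one equation, with coefficients in
$\{0,1\}$, and their solution space is a line. So either exactly one
$\beta_q$ is nonzero, or exactly two are, in which case they are opposite
and both appear in the long equation.

Suppose that only $\beta_q$ is nonzero. Then $\hat c\T r\geq0$ gives
$\beta_q<0$. If $q\geq p$, then $\Phi=\Psi=\beta_q$. Being a lift, $r$
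decreases one coordinate of $z^q$, which is zero at $v$, changes no other
block coordinate, and has $r_{u_i}\in\{0,\beta_q\}$ for all $i$. Then no
inequality tight at $v$ gains slack along $r$, although $f$ does. Hence
$q<p$, so $\Phi=0$ and $\Psi=\beta_{p-1}\leq0$. This gives (a), (b) and
$f\neq R_{p-1}$. If $R_{p-1}\in N$, then $\Psi=\beta_{p-1}=\alpha=0$, which
gives (c).

Suppose that $\beta_q=-\beta_{q'}>0$, where $q,q'\geq p-1$. Then
$\hat c\T r\geq0$ gives $q<q'$. If $q\geq p$, then
$\Phi=\Psi=\beta_{p-1}=0$, and (a)--(c) hold. If $q=p-1$, the long equation
is $\Psi=0$. Then $\Phi=-\beta_{p-1}<0$ and $N$ contains a critical pair, so
(a) holds and (b) and (c) are vacuous.
\end{proof}

A pivot \emph{detaches} $i\in[L]$ if it drops an inequality $U_{q,i}$ that
is the only one of $U_{0,i},\ldots,U_{k-1,i}$ in $N$.

\begin{lemma}\label{lem:detach}
In a sequence of consecutive Simplex pivots that all start at level $p$, at
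most one pivot detaches an index.
\end{lemma}
\begin{proof}
Consider a pivot that detaches $i$ by dropping $f$. If $Z_i\notin N$, no
inequality of $N\setminus\{f\}$ involves $u_i$. Then $r$ only decreases
$u_i$, and $c\T r\leq0$, a contradiction. So $Z_i\in N$ and $r_{u_i}=0$. The
slack of $U_{p,i}$ therefore changes at rate $\Phi$, and that of
$U_{p-1,i}$ at rate $\Psi$. By Lemma~\ref{lem:directions}(a), we have
$f=U_{p-1,i}$ and $\Psi>0$. Thus a detaching pivot needs a critical pair in
$N$, and it destroys the only one there is. By
Lemma~\ref{lem:directions}(b), $R_{p-1}$ belongs to $N$ after this pivot.

A pivot can create a critical pair only if $\Psi<0$. Indeed, one member of
the new pair keeps its slack along $r$, the added member loses slack, and
the two slacks add up to $\varphi_{p-1}$. So after a detaching pivot, $N$
contains $R_{p-1}$ and no critical pair. By Lemma~\ref{lem:directions}(c),
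every later pivot at level $p$ preserves both properties. Hence no later
pivot of the sequence detaches an index.
\end{proof}

\begin{namedproof}{of Theorem~\ref{thm:lower}}
Start at a vertex of level $1$. Let $N^0$ consist of the tight bounds of all
block coordinates and of $U_{0,1},\ldots,U_{0,L}$. These $d$ inequalities
are tight and linearly independent, so they define a feasible basis.

Take any sequence of Simplex pivots from this basis to an optimal vertex. No
vertex of level $1,\ldots,k-1$ is optimal, and a pivot at such a vertex keeps
the level or increases it by one. So for each $p\in[k-1]$, some pivot goes
from level $p$ to level $p+1$. Say that it drops $f$ from $N$.

By Lemma~\ref{lem:detach}, at most $p$ indices are detached up to and
including this pivot. For every other index $i$, the set $N\setminus\{f\}$
contains some $U_{q,i}$. This inequality is tight at both ends of the edge,
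so $q=p$ by~\eqref{eq:phi}. Hence at least $L-p$ of the inequalities
$U_{p,1},\ldots,U_{p,L}$, none of which is in $N^0$, are added during the
sequence. Each pivot adds a single inequality, so the number of pivots is at
least
\[
 \sum_{p=1}^{k-1}(L-p)=(k-1)\Bigl(L-\frac k2\Bigr).
\]
Given $d\geq12$, choose $k=\lfloor\sqrt{d/3}\rfloor\geq2$ and
$L=d-k-k^2\geq k$. The bound becomes
$\bigl(\frac{2}{3\sqrt3}-o(1)\bigr)d^{3/2}$.
\end{namedproof}

\end{document}
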